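\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\T{{\mathcal T}}
\def\U{{\mathcal U}}
\def\BB{{\mathcal B}}
\def\vep{{\varepsilon}}
\def\p{{\partial}}
\def\vp{{\varphi}}
\def\ue{u^{\vep}}
\def\ve{v^{\vep}}
\def\xe{x^{\vep}}
\def\ce{c^{\vep}}
\def\ee{\eta^{\vep}}
\def\tea{\tau^{\vep}_{\alpha}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[The stochastic KdV soliton without modulation equations]
{The Korteweg-de Vries soliton with multiplicative noise: a proof without modulation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Bouard and Debussche showed that a Korteweg-de Vries soliton placed in a random potential of
size $\vep$, white in time and homogeneous in space, persists for times of order $\vep^{-2}$, and
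that the rescaled remainder tends to an Ornstein-Uhlenbeck process. We give a short proof of both
theorems, under the same assumptions, which uses neither the It\^o-Wentzell formula nor the
modulation equations. The exit time is controlled by one martingale, and the central limit theorem
by one $L^2$ estimate in a deterministic frame. The proof also gives the rate of convergence $\vep$.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the two theorems of de Bouard and Debussche \cite{dBD} on a
Korteweg-de Vries (KdV) soliton moving in a weak random potential. Randomly forced KdV solitons
were studied by Wadati \cite{Wa}, for a force depending on time only, and by Garnier \cite{Ga},
through inverse scattering. The method of random modulation was developed in \cite{dBD1} and
\cite{dBG} for an additive noise, and in \cite{dBD} for a multiplicative one. More recently,
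Westdorp and Hupkes \cite{WH1}, \cite{WH2} and Holmer and Zhang \cite{HZ} have described the speed
and the position more accurately and over longer times, again starting from exact equations for
these parameters. We know of no second proof of the theorems of \cite{dBD} under their original
assumptions.

The equation, understood in the It\^o sense, is
\begin{equation}
\label{skdv}
du+\big(\p_x^3u+\tfrac12\p_x(u^2)\big)dt=\vep u\,dW,\qquad t\ge0,\ x\in\R .
\end{equation}
Here $W=\sum_i\beta_i\,\phi e_i$, where the $\beta_i$ are independent standard Brownian motions,
$(e_i)$ is an orthonormal basis of $L^2(\R)$, and $\phi f=k*f$ for a nonzero real kernel
\begin{equation}
\label{hk}
k\in H^1(\R)\cap L^1(\R).
\end{equation}
Under this assumption, \eqref{skdv} has for each initial state in $H^1$ a unique adapted solution
with paths in $C(\R^+;H^1)$, see \cite{dBD0}. For $\vep=0$ the equation conserves
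$$
m(u)=\frac12\int u^2dx,\qquad H(u)=\frac12\int u_x^2\,dx-\frac16\int u^3dx,
$$
and has the travelling waves $\vp_c(x-ct)$, $c>0$, where
\begin{equation}
\label{sol}
\vp_c(x)=\frac{3c}{\cosh^2(\sqrt c\,x/2)},\qquad \vp_c''-c\vp_c+\frac12\vp_c^2=0 .
\end{equation}
We fix $c_0>0$, write $\vp$ and $\p_c\vp$ for $\vp_c$ and $\p_c\vp_c$ at $c=c_0$, and
set\footnote{The explicit expressions of $\vp_c$ and $L$ in the arXiv version of \cite{dBD}, whose
numbering we follow, are those for the nonlinearity $\p_x(u^2)$. We use the ones that correspond
to \eqref{skdv}.} $L=-\p_x^2+c_0-\vp$. We denote by $\ue$ the solution of \eqref{skdv} with
$\ue(0)=\vp$.

The results of \cite{dBD} concern decompositions
$$
\ue(t,x+\xe(t))=\vp_{\ce(t)}(x)+\vep\ee(t,x).
$$
The first says that $\vep\ee$ and $\ce-c_0$ stay small for times of order $\vep^{-2}$. The second
says that, for suitable parameters, $\ee$ has a Gaussian limit which is an Ornstein-Uhlenbeck
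process in a weighted space. In \cite{dBD}, the first is obtained from coupled estimates on $\ee$
and $\ce$ and tail bounds for several stochastic integrals. For the second, the It\^o-Wentzell
formula gives an equation for $\ee$, coupled to linear systems for the drift and diffusion
coefficients of the parameters. These coefficients and the moments of $\ee$ are estimated, each
coefficient is shown to converge, then $\ee$ itself, and the position is finally corrected.
Several of these steps are referred to \cite{dBD1} and \cite{dBG}.

We shall need no evolution equation for $\xe$, $\ce$ or $\ee$. In Section 2 the exit time is
estimated by applying the It\^o formula to a single function of $H$ and $m$. In Section 3 we
linearize \eqref{skdv} in the frame moving at the constant speed $c_0$, and read the parameters
off the linear solution. These Gaussian parameters are only known to be accurate on bounded time
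intervals, so we truncate their deviation from $c_0$ and from the position found in Section 2.
The truncated parameters inherit the exit time estimate, and their remainder is controlled
pathwise by the linearization error. Section 4 shows that the argument also applies to the
parameters which are defined in \cite{dBD} by orthogonality conditions.

Besides the existence of $\ue$ and textbook material, we quote two deterministic results, both of
which are quoted in \cite{dBD} as well: the coercivity \eqref{coer} of $L$ and the linear decay
estimate \eqref{PW} of Pego and Weinstein. No lemma of \cite{dBD}, \cite{dBD1} or \cite{dBG} is
used. Several ideas are however borrowed. Adding the square of the mass defect to the action is
a known device in deterministic stability theory, see \cite{St}, \cite{DGR}. Exponential
martingale bounds were applied to this exit problem in \cite{dBG}. The position is treated as a
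smooth functional of the solution in \cite{BSS} and, with noise, in \cite{HZ}. The closest
precedent for Section 3 is the work of Gnann, Westdorp and van Winden \cite{GWW} on a damped and
forced Schr\"odinger equation: they expand first and identify the phase afterwards, and they
reach long times by resetting the phase, which then jumps. The interpolation argument in
Proposition \ref{p1} is already in \cite{dBD}, and a similar bound on the linearization error is
proved in \cite{CDDS} for the periodic KdV equation with additive noise. What we add is the
truncation and the pathwise estimate of Section 3.3, through which these ideas give the full
statements of \cite{dBD}.

Throughout, $(\cdot,\cdot)$ is the $L^2$ pairing, $\|\cdot\|_s$ is the norm of $H^s(\R)$, and
$\T_yf=f(\cdot+y)$. By the Parseval identity, the sums over $i$ of $(\phi e_i)^2$,
$(\p_x\phi e_i)^2$ and $\phi e_i\,\p_x\phi e_i$ are the constants $\|k\|_0^2$, $\|k'\|_0^2$ and
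$(k,k')=0$. Hence
\begin{equation}
\label{HS}
\sum_i\|f\phi e_i\|_0^2=\|k\|_0^2\|f\|_0^2,\qquad
\sum_i\|f\phi e_i\|_1^2\le\|k\|_1^2\|f\|_1^2 .
\end{equation}
The noise in the moving frame, written $\T_{c_0t}W$ in \cite{dBD}, is
$\tilde W(t)=\int_0^t\T_{c_0s}\,dW(s)$. Translations are unitary and commute with $\phi$, so
$\tilde W$ is a Wiener process with the same covariance $\phi\phi^*$ as $W$.

\section{A Lyapunov functional and the exit time}

The first result is the following.

\begin{Theorem}
\label{t1}
Assume \eqref{hk}. There are $\alpha_0>0$ and $\kappa>0$, depending only on $c_0$, with the
following property. For $0<\alpha\le\alpha_0$ and $\vep>0$, there exist an a.s. positive stopping
time $\tea$ and continuous real semi-martingales $\ce>0$ and $\xe$, defined up to $\tea$, such that
$\vep\ee=\T_{\xe}\ue-\vp_{\ce}$ satisfies a.s.
\begin{equation}
\label{tube}
\|\vep\ee(t)\|_1\le\alpha,\qquad|\ce(t)-c_0|\le\alpha\qquad\mbox{for } t\le\tea,
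\end{equation}
and such that, whenever $T>0$ and $\vep^2T\|k\|_1^2\le\kappa\alpha^2$,
\begin{equation}
\label{exit}
\Pr(\tea\le T)\le\exp\Big(-\frac{\kappa\alpha^2}{\vep^2T\|k\|_1^2}\Big).
\end{equation}
\end{Theorem}

This is Theorem 2.1 of \cite{dBD}, with $C(\alpha,c_0)=\kappa\alpha^2$ and an explicit threshold
for $\vep$. We use the classical fact (see \cite{Ben}, \cite{BSS}, \cite{We}) that, for some
$\nu=\nu(c_0)>0$,
\begin{equation}
\label{coer}
(Lh,h)\ge\nu\|h\|_1^2\qquad\mbox{if } h\in H^1 \mbox{ and } (h,\vp)=(h,\vp')=0 .
\end{equation}
In this section all constants depend only on $c_0$.

\medskip
\noindent
{\em Proof of Theorem \ref{t1}.}
We first define the parameters as functions on $H^{-2}$, a space in which $\ue$ is an It\^o
process. The function $(y,u)\mapsto(u,\T_{-y}\vp')$ is smooth on $\R\times H^{-2}$. At $(0,\vp)$
it vanishes and its derivative in $y$ is $\|\vp'\|_0^2$. By the implicit function theorem, for $u$
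in a ball $\BB=\{\|u-\vp\|_{-2}<\delta_1\}$ it has a unique zero $y=Y(u)$ in some interval
$(-y_0,y_0)$, and $Y$ is smooth. We reduce $\delta_1$ so that $|Y|<y_0/2$ on $\BB$ and
$\|\T_y\vp-\vp\|_{-2}\ge2\delta_1$ for $|y|\ge y_0/2$. If $u$ and $\T_yu$ both lie in $\BB$, then
$|y|<y_0/2$, and uniqueness gives
\begin{equation}
\label{equiv}
Y(u)=y+Y(\T_yu).
\end{equation}
This formula therefore extends $Y$ smoothly to $\U=\bigcup_y\T_y\BB$, with
$(\T_{Y(u)}u,\vp')=0$. Since $(\p_c\vp,\vp)=18\sqrt{c_0}\ne0$, for small $\delta_1$ the scalar
equation $(\vp_c,\vp)=(u,\T_{-Y(u)}\vp)$ defines a smooth, translation invariant function
$c=\Gamma(u)$ on $\U$, with $\Gamma(\vp)=c_0$. We may assume that the derivatives of $Y$ and
$\Gamma$ of orders one to three are bounded on $\BB$, hence on $\U$.

For $0<\delta\le\delta_1/2$, let $\tau$ be the exit time of $\ue$ from
$$
\{u\in H^1\cap\U:\ \|\T_{Y(u)}u-\vp\|_1<\delta\}.
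$$
This set is open in $H^1$, contains $\vp$, and its closure lies in $\U$. Thus $\tau$ is a positive
stopping time, and for $t\le\tau$ we may set
$$
\xe=Y(\ue),\qquad\ce=\Gamma(\ue),\qquad h^\vep=\T_{\xe}\ue-\vp .
$$
By the It\^o formula in $H^{-2}$, $\xe$ and $\ce$ are continuous semi-martingales. Moreover
$(h^\vep,\vp')=0$ and $\|h^\vep\|_1\le\delta$, with equality at time $\tau$ if $\tau<\infty$. As
$\ce=\Gamma(\vp+h^\vep)$, we have $|\ce-c_0|\le C_1\delta$ for some $C_1\ge1$. Finally, there is
$C_0\ge C_1$ such that, for small $\delta$ and $t\le\tau$,
\begin{equation}
\label{room}
\|\T_{\xe+z}\ue-\vp_c\|_1\le\|h^\vep\|_1+\|\T_z\vp-\vp_c\|_1\le C_0\delta
\end{equation}
whenever $|z|\le\delta$ and $|c-c_0|\le C_1\delta$. We take $\alpha_0<c_0$ small,
$\delta=\alpha/C_0$ and $\tea=\tau$. Then \eqref{tube} holds.

To estimate $\tau$, consider the translation invariant polynomial on $H^1$
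$$
V(u)=H(u)-H(\vp)+c_0\big(m(u)-m(\vp)\big)+\mu\big(m(u)-m(\vp)\big)^2 .
$$
By \eqref{sol} we have $V'(\vp)=0$ and, for $\|h\|_1\le1$,
$$
V(\vp+h)=\tfrac12(Lh,h)+\mu(h,\vp)^2+O(\|h\|_1^3).
$$
If $(h,\vp')=0$, then \eqref{coer} applies to $h-\|\vp\|_0^{-2}(h,\vp)\vp$ and gives
$$
(Lh,h)\ge\nu\|h\|_1^2-C|(h,\vp)|\,\|h\|_1\ge\tfrac\nu2\|h\|_1^2-C'(h,\vp)^2 .
$$
We fix $\mu=C'/2$. For $\alpha_0$ small enough it follows that
\begin{equation}
\label{Vlow}
V(\ue(\tau))=V(\vp+h^\vep(\tau))\ge\nu\delta^2/8\qquad\mbox{on }\{\tau<\infty\}.
\end{equation}
On the other hand, $V(\ue)$ varies only through the noise. This is the content of the next lemma,
which is proved at the end of the section.

\begin{Lemma}
\label{l1}
For $F=m$, $H$ or $V$, the solution $u=\ue$ satisfies
\begin{equation}
\label{ito}
dF(u)=\vep\sum_iF'(u)(u\phi e_i)\,d\beta_i
+\frac{\vep^2}2\sum_iF''(u)(u\phi e_i,u\phi e_i)\,dt .
\end{equation}
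\end{Lemma}

Let $M$ be the local martingale part of $V(\ue)$, and $S=\vep^2T\|k\|_1^2$. For $t\le\tau$, the
forms $V'(\ue)$ and $V''(\ue)$ on $H^1$ have norms at most $C\delta$ and $C$ respectively, because
$V$ is translation invariant and $V'(\vp)=0$. By \eqref{HS} and \eqref{ito},
$$
V(\ue(t))\le M(t)+C_2S,\qquad\langle M\rangle(t)\le C_2\delta^2S\qquad
\mbox{for } t\le T\wedge\tau .
$$
Assume that $C_2S\le\nu\delta^2/16$. Then \eqref{Vlow} forces $M(\tau)\ge\nu\delta^2/16$ on
$\{\tau\le T\}$. A continuous local martingale starting from $0$, with quadratic variation at most
$\sigma^2$, reaches the level $\ell>0$ with probability at most $\exp(-\ell^2/(2\sigma^2))$, see
\cite[Chapter IV]{RY}. Therefore
$$
\Pr(\tau\le T)\le\exp\Big(-\frac{\nu^2\delta^2}{512\,C_2S}\Big).
$$
Since $\delta=\alpha/C_0$, the theorem holds with $\kappa$ small enough.
\hfill$\square$

\medskip

For $m$ and $H$, formula \eqref{ito} is Lemma 2.2 of \cite{dBD}, where the regularization it
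requires is referred to an earlier paper. We give a direct argument, which uses only the
continuity of the paths in $H^1$. The functional $H_\lambda$ below is a modified energy in the
sense of \cite{CKSTT}, for a resolvent multiplier as in \cite{KVZ}.

\medskip
\noindent
{\em Proof of Lemma \ref{l1}.}
Let $K(u)=-u_{xxx}-uu_x$, and let $\Pi_n$ be the projection on the frequencies in $[-n,n]$. Then
$u_n=\Pi_nu$ is an It\^o process in $L^2$:
$$
du_n=(K(u_n)+\zeta_n)dt+\vep\Pi_n(u\,dW),\qquad\zeta_n=u_n\p_xu_n-\Pi_n(uu_x),
$$
where $\|\zeta_n\|_0\le C\|u\|_1^2$ and $\zeta_n\to0$ in $L^2$. Suppose that $F$ is a continuous
polynomial on $L^2$, and that $F'(u)K(u)$ coincides on $\bigcap_sH^s$ with a continuous polynomial
$D(u)$ on $H^1$. We apply the It\^o formula to $F(u_n)$ and let $n\to\infty$. By \eqref{HS} and
dominated convergence, for both the ordinary and the stochastic integrals, we obtain \eqref{ito}
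with the additional term $D(u)dt$. This settles the case $F=m$, for which $D=0$.

For $\lambda>0$, let $R=(1-\lambda\p_x^2)^{-1}$, $f=Ru$, and
$$
H_\lambda(u)=-\frac12(u,f_{xx})-\frac1{12}\int f^2(f+u)\,dx .
$$
This is a continuous polynomial on $L^2$, with gradient $-f_{xx}-G$, where
$12\,G=f^2+R(3f^2+2fu)$. Let $u\in\bigcap_sH^s$, $I=\int f_x^3dx$ and $J=\int f_xf_{xx}^2dx$.
Integration by parts gives
$$
(f^2,f_{xxx})=I,\qquad2(ff_{xx},f_{xxx})=-J,\qquad(f^2,\p_x^5f)=-5J .
$$
Substituting $u=f-\lambda f_{xx}$, we find $(f_{xx},u_{xxx})=0$ and
\begin{align*}
12\,(G,u_{xxx})&=(f^2,u_{xxx})+(3f^2+2fu,f_{xxx})=6(I+\lambda J),\\
2\,(f_{xx},uu_x)&=-(f_{xxx},u^2)=-(I+\lambda J).
\end{align*}
The cubic terms of $H_\lambda'(u)K(u)=(f_{xx}+G,u_{xxx}+uu_x)$ thus cancel, and the preceding
paragraph applies to $H_\lambda$ with $D(u)=(G,uu_x)$.

Now $R$ is a contraction of $H^1$ which tends strongly to the identity as $\lambda\to0$. So for
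$u,g\in H^1$, the quantities $H_\lambda(u)$, $H_\lambda'(u)g$ and $H_\lambda''(u)(g,g)$ tend to
those of $H$, and $D(u)\to\frac12(u^2,uu_x)=0$. All the multilinear forms involved are bounded on
$H^1$ uniformly in $\lambda$, and dominated convergence gives \eqref{ito} for $H$. The case of $V$
follows from the It\^o formula for real processes.
\hfill$\square$

\section{The central limit theorem}

We now turn to the limit of the remainder.

\begin{Theorem}
\label{t2}
Assume \eqref{hk} and let $0<\alpha\le\alpha_0$. There are continuous semi-martingales
$\tilde c^\vep$ and $\tilde x^\vep$ for which the conclusion of Theorem \ref{t1} holds with the
same $\tea$, and whose remainder
$\tilde\eta^\vep=\vep^{-1}(\T_{\tilde x^\vep}\ue-\vp_{\tilde c^\vep})$ satisfies, for all $T>0$
and $0<\vep\le1$,
\begin{equation}
\label{clt}
\E\Big(\sup_{t\le T\wedge\tea}\|\tilde\eta^\vep(t)-\tilde\eta(t)\|_0^2\Big)
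\le C(\alpha,c_0,k,T)\,\vep^2 .
\end{equation}
Here $\tilde\eta$ is the centered Gaussian process which solves
\begin{equation}
\label{lim}
d\tilde\eta=\p_xL\tilde\eta\,dt+\tilde Q(\vp\,d\tilde W),\qquad\tilde\eta(0)=0,
\end{equation}
and $\tilde Q$ is the projection \eqref{Q}. For $0<a<\sqrt{c_0/3}$, $w=e^{ax}\tilde\eta$ is an
Ornstein-Uhlenbeck process in $H^1$, and as $t\to\infty$ the law of $w(t)$ converges weakly to a
Gaussian measure on $H^1$.
\end{Theorem}

This is Theorem 3.1 of \cite{dBD}, with a rate added. We first construct $\tilde\eta$ and, from
it, a solution $v$ of the linearized equation. We then compare $\T_{c_0t}\ue$ with $\vp+\vep v$.
The parameters are chosen last. We keep the notation $\tau=\tea$ and $\delta=\alpha/C_0$.
Constants may now depend on $\alpha$, $c_0$, $k$, $T$ and $a$, but they are deterministic and
independent of $\vep\in(0,1]$.

\subsection{The limit process}

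Let $A=\p_xL$. Differentiating \eqref{sol} in $x$ and in $c$ gives
\begin{equation}
\label{jordan}
A\vp'=0,\qquad A\p_c\vp=-\vp' .
\end{equation}
The functions
$$
g_1=\frac1{18\sqrt{c_0}}\Big(c_0^{-3/2}\vp-\int_{-\infty}^x\p_c\vp\,dy\Big),\qquad
g_2=\frac{\vp}{18\sqrt{c_0}}
$$
are biorthogonal to $\vp'$, $\p_c\vp$, as one checks from $\int\vp_c\,dx=12\sqrt c$ and
$\|\vp_c\|_0^2=24c^{3/2}$. Fix $0<a<\sqrt{c_0/3}$, and let $H^1_a$ be the space with norm
$\|e^{ax}f\|_1$. Since $e^{-ax}g_j\in L^2$,
\begin{equation}
\label{Q}
\tilde Qf=f-(f,g_1)\vp'-(f,g_2)\p_c\vp
\end{equation}
is a bounded projection in $H^1_a$ and in $X=H^1\cap H^1_a$. Pego and Weinstein
\cite[Theorem 4.2]{PW} proved that $A$ generates a $C_0$-semigroup on $H^1_a$ and that, for some
$b>0$,
\begin{equation}
\label{PW}
\|e^{tA}\tilde Qf\|_{H^1_a}\le Ce^{-bt}\|f\|_{H^1_a},\qquad t\ge0,\ f\in H^1_a .
\end{equation}

We also need the semigroup without the weight. By the Kato-Rellich theorem, $A+\frac12\vp'$ is
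skew-adjoint in $L^2$ with domain $H^3$. So $A$ generates a $C_0$-group on $L^2$, on $H^3$, and by
interpolation on $H^1$. For initial data in $X$ the two evolutions agree. Indeed, if $q$ is their
difference and $\rho=1+\tanh(ax)$, then Kato's weighted identity, justified by mollifying in $x$,
reads
$$
\frac d{dt}\int\rho q^2=-3\int\rho'q_x^2+\int(\rho'''-c_0\rho'+\rho'\vp-\rho\vp')q^2
\le C\int\rho q^2,
$$
and hence $q=0$. Thus $e^{tA}$ is a $C_0$-semigroup on the Hilbert space $X$.

By \eqref{HS}, applied to $\vp$ and $e^{ax}\vp$, the process $\vp\tilde W$ is a Wiener process
with values in $X$. The stochastic convolution
$$
\tilde\eta(t)=\int_0^te^{(t-s)A}\tilde Q(\vp\,d\tilde W(s))
$$
is therefore a centered Gaussian process with continuous paths in $X$, and it solves \eqref{lim}
in $H^{-2}$, see \cite[Chapter 5]{DZ}. In particular $w=e^{ax}\tilde\eta$ is the
Ornstein-Uhlenbeck process in $H^1$ with drift operator $e^{ax}Ae^{-ax}$ and noise
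$e^{ax}\tilde Q(\vp\tilde W)$. For fixed $t$, $\tilde\eta(t)$ has the same law as
$\int_0^te^{sA}\tilde Q(\vp\,d\tilde W(s))$. This Gaussian variable converges in
$L^2(\Omega;H^1_a)$ as $t\to\infty$, because \eqref{PW} and \eqref{HS} give
$$
\int_0^\infty\sum_i\|e^{sA}\tilde Q(\vp\,\phi e_i)\|_{H^1_a}^2ds
\le C\|k\|_1^2\|e^{ax}\vp\|_1^2 .
$$
This proves the last assertion of Theorem \ref{t2}.

We now restore the two components of the noise removed by $\tilde Q$. Define the real Brownian
motions $B_1=(\vp\tilde W,g_2)$ and $B_2=-(\vp\tilde W,g_1)$, and set
\begin{equation}
\label{v}
\xi(t)=\int_0^tB_1(s)\,ds+B_2(t),\qquad v=\tilde\eta+B_1\p_c\vp-\xi\vp' .
\end{equation}
By \eqref{lim}, \eqref{jordan} and \eqref{Q},
\begin{equation}
\label{eqv}
dv=Av\,dt+\vp\,d\tilde W,\qquad v(0)=0 .
\end{equation}
By Fernique's theorem, the random variable
$$
N=1+\sup_{t\le T}\big(\|\tilde\eta(t)\|_1+|B_1(t)|+|\xi(t)|\big)
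$$
has finite moments of all orders. It does not depend on $\vep$, and $\|v\|_1\le CN$ on $[0,T]$.

\subsection{Convergence in the frame of the unperturbed soliton}

Define $\ve$ by $\T_{c_0t}\ue=\vp+\vep\ve$. The change of frame is deterministic, and
\eqref{skdv} becomes
\begin{equation}
\label{eqve}
d\ve=(A\ve-\vep\ve\p_x\ve)\,dt+(\vp+\vep\ve)\,d\tilde W,\qquad\ve(0)=0 .
\end{equation}

\begin{Proposition}
\label{p1}
The difference $r=\ve-v$ satisfies
$$
\E\Big(\sup_{t\le T\wedge\tau}\|r(t)\|_0^2\Big)\le C\vep^2 .
$$
\end{Proposition}

\noindent
{\em Proof.}
We subtract \eqref{eqv} from \eqref{eqve} and apply the It\^o formula to $\|\Pi_nr\|_0^2$. The
third derivative does not contribute, and the other drift terms are continuous in $L^2$, so we may
let $n\to\infty$. Since $(\ve,\ve\p_x\ve)=(v_x,v^2)=0$, we have
$2(r,\ve\p_x\ve)=(v_x,(\ve)^2)=(v_x,r^2+2rv)$. Hence
\begin{align*}
d\|r\|_0^2={}&\big[-(\vp',r^2)-\vep(v_x,r^2+2rv)+\vep^2\|k\|_0^2\|\ve\|_0^2\big]dt\\
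&+2\vep(r,\ve d\tilde W).
\end{align*}
Let $t\le T\wedge\tau$. Then $\vep\|r\|_1\le\|\ue\|_1+\|\vp\|_1+\vep\|v\|_1\le CN$. Using
$\|r\|_{L^\infty}^2\le\|r\|_0\|r\|_1$ and Young's inequality, we get
$$
\vep|(v_x,r^2+2rv)|\le C\vep^{1/2}N^{3/2}\|r\|_0^{3/2}+C\vep N^2\|r\|_0
\le\|r\|_0^2+C\vep^2N^6 .
$$
Also $\vep^2\|\ve\|_0^2\le C(\|r\|_0^2+\vep^2N^2)$. So the drift of $\|r\|_0^2$ is at most
$C(\|r\|_0^2+\vep^2N^6)$, and by \eqref{HS} its quadratic variation has density at most
$C\|r\|_0^2(\|r\|_0^2+\vep^2N^2)$. Let $\psi(t)=\E\sup_{s\le t\wedge\tau}\|r(s)\|_0^2$, which is
finite since $\vep\|r\|_0\le CN$. The Burkholder-Davis-Gundy and Young inequalities give
$$
\psi(t)\le\frac12\psi(t)+C\int_0^t\psi(s)\,ds+C\vep^2\,\E(N^6),\qquad t\le T,
$$
and Gronwall's lemma concludes the proof.
\hfill$\square$

\subsection{Choice of the parameters}

By \eqref{v}, $\vp+\vep v$ agrees to first order with
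$\T_{-\vep\xi}(\vp_{c_0+\vep B_1}+\vep\tilde\eta)$. This suggests the speed $c_0+\vep B_1$ and the
position $c_0t+\vep\xi$. Let $\chi$ be a smooth function with $|\chi|\le\delta$ and $\chi(s)=s$
for $|s|\le\delta/2$. For $t\le\tau$ we set
\begin{equation}
\label{param}
\tilde c^\vep=c_0+\chi(\vep B_1),\qquad\tilde x^\vep=\xe+\chi(c_0t+\vep\xi-\xe).
\end{equation}
These are continuous semi-martingales which do not depend on $T$. By \eqref{room} they satisfy
\eqref{tube} up to $\tau$, so the conclusion of Theorem \ref{t1} holds for them. In view of
Proposition \ref{p1}, \eqref{clt} follows from the pathwise estimate
\begin{equation}
\label{path}
\|\tilde\eta^\vep(t)-\tilde\eta(t)\|_0\le C\big(\|r(t)\|_0+\vep N^2\big),\qquad t\le T\wedge\tau .
\end{equation}

To prove it, fix $t$ and let $\gamma=\gamma(\alpha,c_0)>0$ be small. Suppose first that
\begin{equation}
\label{good}
\vep(\|r\|_0+N)\le\gamma .
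\end{equation}
Then $\|\vep\ve\|_0\le C\gamma$, so that $\vp+\vep\ve\in\BB$. By \eqref{equiv},
$|\xe-c_0t|=|Y(\vp+\vep\ve)|\le C\gamma$. Both arguments of $\chi$ in \eqref{param} are thus at
most $\delta/2$ in absolute value if $\gamma$ is small enough, and
\begin{equation}
\label{gauss}
\tilde c^\vep=c_0+\vep B_1,\qquad\tilde x^\vep=c_0t+\vep\xi .
\end{equation}
Taylor's formula for $(z,c)\mapsto\T_z\vp_c$ and \eqref{v} now give, in $L^2$,
$$
\T_{-\vep\xi}\tilde\eta^\vep=\ve-\vep^{-1}\big(\T_{-\vep\xi}\vp_{c_0+\vep B_1}-\vp\big)
=r+\tilde\eta+O(\vep N^2).
$$
Since $\|\T_{-\vep\xi}\tilde\eta-\tilde\eta\|_0\le\vep|\xi|\,\|\tilde\eta\|_1\le\vep N^2$ and
translations are isometries, we obtain \eqref{path}.

If \eqref{good} fails, then
$$
\frac\gamma\vep<\|r\|_0+N\le\|r\|_0+\frac\gamma{2\vep}+\frac{\vep N^2}{2\gamma},
$$
so that $\vep^{-1}\le C(\|r\|_0+\vep N^2)$. In this case \eqref{path} follows from \eqref{tube},
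which gives
$$
\|\tilde\eta^\vep-\tilde\eta\|_0\le\frac\alpha\vep+N\le\frac{\alpha+1}\vep+\vep N^2 .
$$
The proof of Theorem \ref{t2} is complete.
\hfill$\square$

\section{Remarks on the modulation parameters}

By Proposition \ref{p1} and Markov's inequality, \eqref{good} holds on the whole of
$[0,T\wedge\tau]$ with probability at least $1-C\vep^4$. On this event the parameters are exactly
\eqref{gauss}, that is, they coincide with the solution of
$$
dx=c_0\,dt+\vep B_1\,dt+\vep\,dB_2,\qquad dc=\vep\,dB_1
$$
starting from $(0,c_0)$. This is the first order system from which the diffusion of the soliton is
computed in \cite[Section 4]{dBD}.

The method is not tied to the choice \eqref{param}. Since $\vp_c$ is even, the parameters $\xe$
and $\ce$ of Section 2 satisfy $(\ee,\vp)=(\ee,\vp')=0$, and so they are those of
\cite[Section 2]{dBD}. Let
$$
Pf=f-\|\vp'\|_0^{-2}(f,\vp')\vp'-(f,g_2)\p_c\vp .
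$$
Under \eqref{good}, we have $z:=\xe-c_0t=Y(\vp+\vep\ve)$ and $\ce=\Gamma(\vp+\vep\ve)$. As
$Y'(\vp)f=-\|\vp'\|_0^{-2}(f,\vp')$ and $\Gamma'(\vp)f=(f,g_2)$, Taylor's formula gives, in $L^2$,
$$
\T_{-z}\ee=P\ve+O(\vep\|\ve\|_0^2),\qquad\T_{-z}Pv=Pv+O(\vep\|\ve\|_0N).
$$
Both errors are at most $C\vep(\|r\|_0+N)^2\le C(\|r\|_0+\vep N^2)$. The case where \eqref{good}
fails is treated as before. Hence \eqref{path} and \eqref{clt} also hold for $\ee-Pv$, which is the
convergence established in \cite[Section 3.2]{dBD}.

Finally, nothing depends on our choice of stopping time. Suppose that either pair of parameters is
continued up to a later time $\sigma\ge\tau$ with \eqref{tube} preserved, as for the first exit
time used in \cite{dBD}. Then \eqref{exit} holds a fortiori for $\sigma$. So does \eqref{clt}, since
the event $\{\tau\le T\}$ contributes at most
$C\,\E\big((\vep^{-1}+N)^2{\bf 1}_{\{\tau\le T\}}\big)\le C\vep^{-2}\,\Pr(\tau\le T)^{1/2}\le C\vep^2$.

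\end{document}
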